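\documentclass[11pt,fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\wt}{\widetilde}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\begin{document}
\title{The Szeg\H{o} to Fisher-Hartwig transition for arbitrary exponents
and the real poles of Painlev\'e V}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Claeys, Its and Krasovsky described the emergence of a Fisher-Hartwig singularity in a Toeplitz determinant by means of a Painlev\'e V transcendent. Their theorem requires an analytic potential and $\Re\al>-1/2$, and it excludes an undetermined finite set of poles. We prove a uniform transition formula for all complex $\al$ and $\bt$, with no exceptional set, and for potentials in the optimal Sobolev class. For all real $\al$ and $\bt$ we also find the exact number of poles on the positive axis. In the original range of parameters this number is $\max\{0,\lfloor(1+|\bt|-\al)/2\rfloor\}$.
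\end{abstract}

\section{Introduction}

Let $f$ be an integrable function on the unit circle with Fourier coefficients $f_k$, and let
\[
D_n(f)=\det(f_{j-k})_{j,k=0}^{n-1}.
\]
We write $V\in H^s$ if $\sum|k|^{2s}|V_k|^2<\infty$. When $\ln f\in H^{1/2}$, the strong Szeg\H{o} theorem \cite{Jo} states that, as $n\to\infty$,
\begin{equation}\label{Sz}
D_n(f)=e^{n(\ln f)_0}E(f)(1+o(1)),\qquad E(f)=\exp\sum_{k\ge1}k(\ln f)_k(\ln f)_{-k}.
\end{equation}

This paper concerns the symbols
\begin{equation}\label{symbol}
f_t=\phi_te^{V},\qquad \phi_t(z)=(1-e^{-t}z)^a(1-e^{-t}/z)^b,\qquad a=\al+\bt,\quad b=\al-\bt,
\end{equation}
where $\Re t>0$ and the branches are principal. (The symbol in \cite{CIK} is $e^{at}f_t$.) For them
\[
E(f_t)=(1-e^{-2t})^{-ab}\exp\sum_{k\ge1}\left\{kV_kV_{-k}-(bV_k+aV_{-k})e^{-kt}\right\}.
\]
At $t=0$ a singularity appears at $z=1$. If $V$ is smooth, $\Re\al>-1/2$ and $a,b\ne-1,-2,\dots$, then (\ref{Sz}) gives way to the Fisher-Hartwig formula \cite{Ehr,DIK}
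\begin{equation}\label{FH}
D_n(f_0)=e^{nV_0+\sum_{k\ge1}(kV_kV_{-k}-bV_k-aV_{-k})}\,n^{ab}\,\frac{G(1+a)G(1+b)}{G(1+2\al)}(1+o(1)),
\end{equation}
in which $G$ is the Barnes function.

The two regimes were connected by Claeys, Its and Krasovsky \cite[Theorems 1.1 and 1.4]{CIK}. Fix $0<\delta<\pi/2$ and let $S=\{x\ne0:|\arg x|\le\pi/2-\delta\}$. They assume that $V$ is analytic near the circle, $\Re\al>-1/2$ and $a,b\ne-1,-2,\dots$, and prove that
\begin{equation}\label{CIK}
D_n(f_t)=e^{nV_0}E(f_t)\,\tau(2nt)(1+o(1))
\end{equation}
uniformly for small $t\in S$, provided that $2nt$ keeps away from a finite set. Here $\sigma=x\tau'/\tau$ satisfies the $\sigma$-form of the fifth Painlev\'e equation,
\begin{equation}\label{PV}
(x\sigma'')^2=(\sigma-x\sigma'+2\sigma'^2+2\al\sigma')^2-4\sigma'^2(\sigma'+a)(\sigma'+b),
\end{equation}
and the finite set consists of the possible poles of $\sigma$. They show that there are no positive poles if $\al$ is real and $\bt$ is imaginary. For other parameters they leave the question open.

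Later work added a fixed singularity \cite{KV}, and treated singularities which merge along the circle \cite{CK,Fahs}. For $t=0$, Deift, Its and Krasovsky \cite{DIK} obtained (\ref{FH}) when $\sum|k|^s|V_k|<\infty$ for some $s>1+(\Im\al)^2+(\Re\bt)^2$. Recently Bradinoff and Duits \cite{BD} proved uniform cumulant bounds, without the constant term, for classes of symbols with $(\ln f)_k=O(1/|k|)$. We know of no version of (\ref{CIK}) for rough $V$ or for general $\al$ with $\Re\al\le-1/2$, and of no count of its poles. These are the problems solved here.

\subsection{Statement of results}

We first define $\tau$ for all parameters. Let $\mathcal L$ be the clockwise boundary of the half-strip $\Re\zeta>1/4$, $|\Im\zeta|<1$, and put
\[
h_{a,b}(y)=\frac1{2\pi i}\int_{\mathcal L}(\tfrac12-\zeta)^{-a}(\tfrac12+\zeta)^be^{-y\zeta}d\zeta,\qquad\Re y>0.
\]
By Watson's lemma,
\begin{equation}\label{Watson}
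h_{a,b}(y)=y^{a-1}e^{-y/2}\left(1/\Gamma(a)+O(1/y)\right),\qquad y\to\infty,\quad y\in S.
\end{equation}
Let $H_{a,b}$ be the Hilbert-Schmidt operator on $L^2(0,\infty)$ with kernel $x\,h_{a,b}(x(1+u+v))$, and set
\begin{equation}\label{tau}
\tau(x)=\det(I-H_{a,b}H_{b,a}).
\end{equation}
This function is entire in $(\al,\bt)$ and analytic for $\Re x>0$.

Let $p$ be the least nonnegative integer with $\Re\al+p\ge-1/2$. Write $\hat x=\min(|x|,1)$ and
\[
M(x)=\hat x^{\,\Re[(a+p)(b+p)]}\times
\begin{cases}1,&\Re\al+p>-1/2,\\ \ln(e/\hat x),&\Re\al+p=-1/2.\end{cases}
\]
We call a complex-valued function $V$ \emph{admissible} if one of the following holds:
\begin{itemize}
\item[(I)] $|\Re\bt|<3/4$, $V\in H^{1/2}$, and the series $\sum_{k\ge1}V_k$, $\sum_{k\ge1}V_{-k}$ which occur in (\ref{FH}) converge;
\item[(II)] $V\in H^s$ for some $s$ with $s>1/2$ and $s\ge2|\Re\bt|-1$.
\end{itemize}

\begin{theorem}\label{main}
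Let $\al,\bt\in\mathbb C$ be arbitrary and let $V$ be admissible. As $n\to\infty$,
\begin{equation}\label{formula}
D_n(f_t)=e^{nV_0}E(f_t)\left\{\tau(2nt)+o(1)M(2nt)\right\},
\end{equation}
where $o(1)$ is uniform for all $t\in S$. The function $\sigma=x\tau'/\tau$ solves (\ref{PV}), the zeros of $\tau$ are simple, and $\tau(x)\to1$ as $x\to\infty$ in $S$. As $x\to0$ in $S$,
\begin{equation}\label{tau0}
\tau(x)=x^{(a+p)(b+p)}\times
\begin{cases}
C_p/G(1+2\al+2p)+o(1),&\Re\al+p>-1/2,\\
(C_p+o(1))\ln(1/|x|),&\al+p=-1/2,
\end{cases}
\end{equation}
where
\[
C_p=G(1+a+p)G(1+b+p)\prod_{j=0}^{p-1}\frac{j!\,\Gamma(-2\al-p-j)}{\Gamma(-a-j)\Gamma(-b-j)}.
\]
\end{theorem}

For $p=0$ we have $C_p\neq0$ if $a,b\ne-1,-2,\dots$. For $p\ge1$ we have $C_p\ne0$ if $a,b\notin\mathbb Z\setminus\{-p\}$. Whenever (\ref{tau0}) applies and $C_p\ne0$, the function $\tau$ has finitely many zeros in $S$, and $|\tau|\asymp M$ away from them. There (\ref{formula}) takes the form (\ref{CIK}). In particular the result of \cite{CIK} is contained in the case $p=0$.

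The poles of $\sigma$ are the zeros of $\tau$. The next theorem counts the positive ones in every case in which (\ref{PV}) has real coefficients. Note that $\tau$ is symmetric in $a$ and $b$, and that $\tau\equiv1$ if $a$ or $b$ is one of $0,-1,-2,\dots$.

\begin{theorem}\label{poles}
Let $\al\in\mathbb R$ and $a,b\ne0,-1,-2,\dots$. Let $N$ be the number of poles of $\sigma$ on $(0,\infty)$.
\begin{itemize}
\item[(i)] If $\bt\in i\mathbb R$, or if $\bt\in\mathbb R$ and $|\bt|<1+\al$, then $N=0$.
\item[(ii)] Let $a\ge b$ be real, $b<-1$, and $m=\lfloor-b\rfloor$. Then
\[
N=\#\left\{l\in\mathbb Z:\ 1\le l\le l_0,\ \ m+\min(l,\lceil a\rceil)\text{ is even}\right\},
\]
where $l_0=\min\{m,(m+\lceil a\rceil)/2\}$ if $a\notin\mathbb Z$, and $l_0=\min\{m,a\}$ if $a\in\mathbb Z$.
\item[(iii)] In particular, if $\al>-1/2$ and $\bt\in\mathbb R$, then
\[
N=\max\left\{0,\left\lfloor\frac{1+|\bt|-\al}{2}\right\rfloor\right\}.
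\]
\item[(iv)] If $a,b$ are real and $|a|+|b|+|a-b|\le2$, then $\sigma$ has no poles with $\Re x>0$.
\end{itemize}
\end{theorem}

The two theorems give at once the following statement.

\begin{corollary}
Let $\al\in\mathbb R$, and let either $\bt\in i\mathbb R$, or $\bt\in\mathbb R$ and $|\bt|<1+\al$. Then (\ref{CIK}) holds uniformly for all $t>0$, for every admissible $V$.
\end{corollary}

The diagonal correlation of the Ising model corresponds to $\al=0$, $\bt=-1/2$, $V=0$. By part (iv), the exceptional set of \cite{CIK} is empty in this case, in every sector $S$.

The exponent $1/2$ in (I) cannot be lowered, since $E(f_t)$ diverges for real $V\notin H^{1/2}$. Condition (II) is also the best possible. We state this for $\Re\bt>0$; the substitution $z\mapsto1/z$ gives the other sign.

\begin{theorem}\label{sharp}
Let $\Re\bt\ge3/4$ and $a\ne0,-1,-2,\dots$. Suppose that $s=1/2$ or $1/2<s<2\Re\bt-1$. For every sufficiently large $x>0$ there is $V\in H^s$ with $\sum|V_k|<\infty$ such that $e^{-nV_0}D_n(f_t)/E(f_t)$, $t=x/(2n)$, is unbounded in $n$.
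\end{theorem}

\begin{remark}
A relative error is impossible for some parameters, even when $\tau$ has no zeros. Take $a=1$, $b=-1$, $V=1/z$, so that $\tau\equiv1$. As $t\searrow0$ we have $E(f_t)\to0$, whereas $|D_n(f_t)|\to1/n!$. Nor can $S$ be replaced by the half-plane: for $a=b=1$, $V=0$ we have $D_n(f_t)/E(f_t)=1-e^{-2(n+1)t}$ and $\tau(2nt)=1-e^{-2nt}$.
\end{remark}

\begin{remark}
We do not count the non-real poles outside case (iv). For non-real $\al$ with $\Re\al+p=-1/2$, formula (\ref{formula}) holds, but we do not claim that $M$ is the true size of $\tau$ near $0$.
\end{remark}

\begin{remark}
The integer $p$ is the number of eigenvalues of a random unitary matrix which cluster at $z=1$. This mechanism is due to Berry and Keating \cite{BK}. For fixed $n$ and $\bt=0$ it was established by Forrester and Keating \cite{FK}. Determinants such as (\ref{tau}) are familiar from the Whittaker kernel \cite{BOl}, and expansions of the type (\ref{tau0}) go back to Jimbo \cite{Ji}; see also \cite{Li}. For $a=1$ the function $\tau$ is a normalized incomplete gamma function, and Theorem \ref{poles} agrees with the classical count of its zeros \cite[\S8.13]{DLMF}. Real poles of Painlev\'e III and VI were studied by other methods in \cite{GH,EG}.
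\end{remark}

\subsubsection*{Outline of the paper}
Section \ref{s2} extends the Borodin-Okounkov identity to a Fredholm determinant on three contours, which compares an arbitrary symbol with a smooth one. In Section \ref{s3} the smooth symbol is made from the low frequencies of $\ln f_t$, and we show that the determinant converges uniformly. Frequency splittings of $\ln f$ were used earlier in \cite{DIK,ABB}. No operator is inverted in our estimates, which is why the poles need not be excluded. Section \ref{s4} identifies the limit and completes the proofs of Theorems \ref{main} and \ref{poles}. It uses \cite{CIK} only to obtain (\ref{PV}). Theorem \ref{sharp} is proved in Section \ref{s5}.

\section{A Fredholm determinant identity for the Toeplitz determinants}\label{s2}

Let $U=U_++U_-$ be analytic near the circle, where $U_\pm=\sum_{k\ge1}U_{\pm k}z^{\pm k}$. Put
\[
g=e^U,\qquad g_\pm=e^{U_\pm},\qquad W=U_--U_+,\qquad\psi=e^W.
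\]
The identity of Geronimo-Case and Borodin-Okounkov \cite{GC,BO} reads
\begin{equation}\label{BO}
D_n(g)=E(g)\det(I-H_1H_2),\qquad H_1=(\psi_{n+1+i+j}),\quad H_2=((\psi^{-1})_{-n-1-i-j}),
\end{equation}
where $i,j\ge0$.

We use the variable $u$ given by $z=e^{iu/n}$, with $z^c=e^{icu/n}$. Derivatives in Sections \ref{s2} and \ref{s3} are taken in $u$. Fix an even $\chi\in C^\infty(\mathbb R)$ supported in $[-1,1]$, with $0\le\chi\le1$ and $\chi=1$ on $[-1/2,1/2]$. Define
\[
\Lambda F(u)=\sum_k\chi(k/n)F_kz^k=\int_{\mathbb R}\kappa(v)F(u-v)dv.
\]
The function $\kappa$ is entire, independent of $n$, and of Schwartz class on horizontal lines. Its integral is $1$ and its higher moments vanish.

Let $\Sigma_0=[-\pi n,\pi n]$, $\Sigma_\pm=\Sigma_0\pm i$, and $\Sigma=\Sigma_0\cup\Sigma_+\cup\Sigma_-$. Suppose that $U$ is a Laurent polynomial and $f\in L^2$. With $Z(u)=e^{(iu-W(u))/2}$, set
\[
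(Z_1,Z_2)=\begin{cases}(Z,Z^{-1})&\text{on }\Sigma_0,\\ (Z,0)&\text{on }\Sigma_+,\\ (0,Z^{-1})&\text{on }\Sigma_-,\end{cases}
\qquad
\mu=\begin{cases}f/g-1&\text{on }\Sigma_0,\\ \psi\,\Lambda(\psi^{-1})-1&\text{on }\Sigma_+,\\ \psi^{-1}\Lambda\psi-1&\text{on }\Sigma_-,\end{cases}
\]
and
\begin{equation}\label{K}
K(u,v)=\frac{Z_1(u)Z_2(v)-Z_2(u)Z_1(v)}{4\pi in\sin\frac{u-v}{2n}}.
\end{equation}
On $\Sigma_+\times\Sigma_+$ and $\Sigma_-\times\Sigma_-$ this means $K=0$. The kernel is symmetric, and it is smooth on each product of two segments. On $\Sigma_0$ we have $K(u,u)=(1+iW'(u))/(2\pi)$.

\begin{proposition}\label{identity}
We have $D_n(f)=E(g)\det(I+K\mu)$, where $K\mu$ is the trace class operator on $L^2(\Sigma)$ with kernel $K(u,v)\mu(v)$.
\end{proposition}

\begin{proof}
Both sides are continuous in $f$, and they are entire in $c$ when $U$ is replaced by $cU$. We may therefore assume that $f$ is bounded and $D_n(g)\ne0$. Write $\mu_0=f/g-1$. Define $J:\ell^2\oplus\ell^2\to L^2(\Sigma_0)$ and $\mathcal C:L^2(\Sigma_0)\to\ell^2\oplus\ell^2$ by
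\[
J(\xi,\eta)=g_+^{-1}\sum_{j\ge0}\xi_jz^{-1-j}+g_-^{-1}\sum_{j\ge0}\eta_jz^{n+j},\qquad
\mathcal CF=\big(((g_+F)_{-1-j})_j,\ ((g_-F)_{n+j})_j\big).
\]
Then $\mathcal CJ=I+\mathcal H$, where $\mathcal H(\xi,\eta)=(H_2\eta,H_1\xi)$. By (\ref{BO}), $D_n(g)=E(g)\det(I+\mathcal H)$, so $I+\mathcal H$ is invertible.

Let $P_n$ be the orthogonal projection onto the polynomials of degree less than $n$. These polynomials form the kernel of $\mathcal C$, and $P_ngJ=0$. Hence $\Pi=I-J(I+\mathcal H)^{-1}\mathcal C$ satisfies $P_n\Pi=\Pi$ and $P_ng\Pi=P_ng$. It follows that $P_nfP_n=P_ngP_n(I+\Pi\mu_0)P_n$, and so
\begin{equation}\label{step}
D_n(f)=E(g)\det(I+\mathcal H)\det(I+\Pi\mu_0).
\end{equation}

Next define $Y:\ell^2\oplus\ell^2\to L^2(\Sigma_+\cup\Sigma_-)$, and $X$ in the opposite direction, by
\begin{align*}
&Y(\xi,\eta)=Z\sum_j\eta_jz^{j+1/2}\ \text{ on }\Sigma_+,\qquad
Y(\xi,\eta)=Z^{-1}\sum_j\xi_jz^{-j-1/2}\ \text{ on }\Sigma_-,\\
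&XF=-\frac1{2\pi n}\left(\Big(\int_{\Sigma_+}z^{j+1/2}ZF\mu\,du\Big)_j,\ \Big(\int_{\Sigma_-}z^{-j-1/2}Z^{-1}F\mu\,du\Big)_j\right).
\end{align*}
We have $Z^2=z^n\psi^{-1}$, and $\Lambda(\psi^{\pm1})$ contains no $z^k$ with $|k|>n$. Therefore $XY=\mathcal H$, and
$\Pi=I-J\mathcal C+JX(I+YX)^{-1}Y\mathcal C$. By the Schur complement formula, (\ref{step}) becomes
\begin{equation}\label{block}
D_n(f)=E(g)\det\begin{pmatrix}I+(I-J\mathcal C)\mu_0&JX\\-Y\mathcal C\mu_0&I+YX\end{pmatrix}.
\end{equation}

It remains to compute the kernels. Let $\gamma=g^{1/2}z^{(1-n)/2}$ and $\zeta=e^{iv/n}$. Then
\[
\gamma g_+^{-1}z^{-1/2}=Z^{-1},\qquad\gamma g_-^{-1}z^{n-1/2}=Z,\qquad
\frac1{2\pi n}\sum_{j\ge0}(\zeta/z)^{j+1/2}=\frac1{4\pi in\sin\frac{u-v}{2n}},
\]
the last for $|\zeta|<|z|$. These identities show that $YX$ and $\gamma JX$ have kernel $K\mu$, and that $-Y\mathcal C\gamma^{-1}$ has kernel $K$. Finally, if $P_+$ is the projection onto nonnegative frequencies, then
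\[
I-J\mathcal C=g_+^{-1}P_+g_+-g_-^{-1}z^nP_+z^{-n}g_-.
\]
The local terms in the Plemelj formula for $P_+$ cancel, and the same identities show that $\gamma(I-J\mathcal C)\gamma^{-1}$ has kernel $K$. Thus the operator in (\ref{block}) is conjugate to $I+K\mu$.
\end{proof}

\section{Asymptotic analysis of the Fredholm determinant}\label{s3}

Put $x=2nt$ and
\[
\tau_n(x;V)=e^{-nV_0}D_n(f_t)/E(f_t).
\]
This section proves the following.

\begin{proposition}\label{cauchy}
Let $V$ be admissible.
\begin{itemize}
\item[(a)] $\tau_n(x;V)-\tau_{n'}(x;0)=o(1)M(x)$ as $n,n'\to\infty$, uniformly for $x\in S$.
\item[(b)] $\tau_n(x;V)\to1$ as $n\to\infty$ and $x\to\infty$ in $S$.
\item[(c)] If $a$ is a positive integer and $V$ is analytic, then (a) holds with $\hat x^{\Re(ab)}$ in place of $M(x)$.
\end{itemize}
\end{proposition}

We may assume that $V_0=0$. We apply Proposition \ref{identity} with $f=f_t$ and $U=\Lambda\ln f_t$. Constants may depend on $\al,\bt,V,\delta$ and on the order of a derivative, but not on $n$ or $t$. Put
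\[
\br u=1+\operatorname{dist}(\Re u,2\pi n\mathbb Z),\qquad R(u)=\br u+\min(|x|,n).
\]

In case (I), set $s=1/2$, choose $\lambda$ with $\max(1,2|\Re\bt|)<\lambda<3/2$, and let $\vartheta=\lambda-\max(1,2|\Re\bt|)$. In case (II), set $\lambda=s+1$ and $\vartheta=0$. In both cases
\[
0\le\vartheta<1/2,\qquad\lambda-\vartheta\ge\max(1,2|\Re\bt|).
\]
Let $\|\cdot\|$ denote the $L^2(du)$ norm on the part of $\Sigma$ under consideration, and let
\[
w(u)=\br u^{\lambda-2},\qquad\|F\|_*=\|F\|+\int|F|\,w\,du.
\]
The choice of $\lambda$ gives $\|w\|=O(n^{s-1/2})$. Hence
\begin{equation}\label{star}
\|F\|=o(n^{1/2-s})\quad\Longrightarrow\quad\|F\|_*=o(1).
\end{equation}

\subsection{The singular and the rough parts of the symbol}

Let $\ell(u)=\ln\{n(1-e^{-t+iu/n})\}$. Then
\[
W(u)=-a\Lambda\ell(u)+b\Lambda\ell(-u)+2\bt\ln n+\wt W(u),\qquad\wt W=\Lambda(V_--V_+).
\]
On $\Sigma_0$ we have $1+\mu=e^{L^\sharp+V^\sharp}$, where $L^\sharp=(I-\Lambda)\ln\phi_t$ and $V^\sharp=(I-\Lambda)V$.

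\begin{lemma}\label{lemL}
For $|\Im u|\le1$ and each $j\ge1$,
\[
\Lambda\ell=\ln R+O(1),\qquad(\Lambda\ell)^{(j)}=O(R^{-j}).
\]
If $u\in\Sigma_0$ and $|u|+|x|\ge1/4$, then $L^\sharp=O(R^{-j})$ for each $j$. If $n\to\infty$ and $x\to x_*\in\mathbb C$, then $\Lambda\ell$ converges locally uniformly to a function which depends only on $x_*$.
\end{lemma}

\begin{proof}
Let $u=u_1+iu_2$ with $u_1\in\Sigma_0$, and let $\varrho=|u_1|+\min(|x|,n)$. Since $t\in S$, we have $n|1-e^{-t+iu_1/n}|\asymp\varrho$. Hence $\ell(u_1)=\ln\varrho+O(1)$ and $\ell^{(j)}(u_1)=O(\varrho^{-j})$. Now
\[
\Lambda\ell(u)-\ln R=\int\kappa(v+iu_2)\{\ell(u_1-v)-\ln R\}\,dv.
\]
The integral of the absolute value of the brace over a unit interval at $v$ is $O(\ln(2+R+|v|))$. If $\varrho<1/4$, the first two estimates follow on differentiating $\kappa$.

If $\varrho\ge1/4$, then $\varrho\asymp R$. Split the brace smoothly into a part supported in $|v|\le\varrho/2$ and a part supported in $|v|\ge\varrho/4$. The $j$th derivative of the first part is $O(R^{-j})$ for all $j\ge0$. The second part contributes less than any power of $1/R$, also after $\kappa$ is differentiated. This gives the first two estimates. Taylor's formula for the first part and the vanishing moments of $\kappa$ give $\ell-\Lambda\ell=O(R^{-j})$ for real $u$, and hence the estimate for $L^\sharp$.

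The last claim holds because $\ell(u)\to\ln(x_*/2-iu)$ in $L^1_{\rm loc}(\mathbb R)$.
\end{proof}

\begin{lemma}\label{lemV}
The following hold as $n\to\infty$.
\begin{itemize}
\item[(a)] In the strip $|\Im u|\le1$, each derivative of $\wt W$ tends to $0$ uniformly, and $|\wt W(u)-\wt W(v)|\le C+\vartheta\ln\br{u-v}$.
\item[(b)] Let $F_j=e^{\mp\wt W}(e^{\pm\wt W})^{(j)}$. Then $\|F_j\|=o(1)$ for $j\ge1$, and $\|F_j\|=o(n^{1/2-s})$ for $j>s$.
\item[(c)] On $\Sigma_0$,
\[
\|e^{V^\sharp}-1\|=o(n^{1/2-s}),\qquad\int_{\Sigma_0}(e^{V^\sharp}-1)du\to0,\qquad
\sup_{0<\rho\le1}\frac1\rho\int_{-\rho}^\rho|e^{V^\sharp}-1|du\to0.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The derivatives are bounded by $Cn^{-1}\sum_{|k|\le n}|kV_k|$, which tends to $0$ for $V\in H^{1/2}$. In case (II), $\wt W$ is bounded. In case (I) we have $\vartheta>0$, and the Cauchy-Schwarz inequality gives
\[
|\wt W(u)-\wt W(v)|\le C\sum_{|k|\le n}|V_k|\min\left(1,|k|\br{u-v}/n\right)\le C\sqrt{1+\ln\br{u-v}}.
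\]

(b) We have $\|\wt W^{(j)}\|^2\le Cn\sum_{|k|\le n}|k/n|^{2j}|V_k|^2$. By dominated convergence this is $o(1)$ for $j\ge1$ and $o(n^{1-2s})$ for $j>s$. The function $F_j$ is a linear combination of products $\prod_i\wt W^{(j_i)}$ with $j_i\ge1$ and $\sum j_i=j$. With (a), this proves the first claim, and in case (I) also the second. In case (II) we use the Gagliardo-Nirenberg inequality for periodic functions,
\[
\|F^{(i)}\|_{L^{2j/i}}\le C\|F\|_\infty^{1-i/j}\|F^{(j)}\|^{i/j},\qquad1\le i\le j.
\]
By scaling, its constant does not depend on the period. H\"older's inequality now bounds the norm of each product by $C\|\wt W^{(j)}\|$.

(c) Let $\epsilon_n^2=\sum_{|k|>n/2}|k||V_k|^2$, so that $\epsilon_n=o(n^{1/2-s})$. Let $0<\rho\le1$. Suppose that $F$ has only frequencies $|k|>n/(2\rho)$, with coefficients bounded by $|V_k|$. The Hausdorff-Young and H\"older inequalities give, for $q\ge2$,
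\[
\|F\|_{L^q(\Sigma_0)}\le(2\pi n)^{1/q}\epsilon_n\left\||k|^{-1/2}\right\|_{\ell^{2q/(q-2)}(|k|>n/(2\rho))}\le C\sqrt q\,\rho^{1/q}\epsilon_n.
\]
Summing the exponential series, we obtain
\begin{equation}\label{expF}
\|e^F-1\|\le C\rho^{1/2}\epsilon_n,\qquad\|e^F-1-F\|_{L^1}\le C\epsilon_n^2.
\end{equation}
With $\rho=1$ and $F=V^\sharp$, which has mean zero, this proves the first two claims. It also shows that $f_t\in L^2$.

For the third claim, write $V^\sharp=F+\wt F$, where $F$ contains the frequencies $|k|>n/\rho$. For $|u|\le\rho$, the Cauchy-Schwarz inequality gives
\[
\wt F(u)=\sum_{n<k\le n/\rho}(V_k+V_{-k})+O(\epsilon_n),
\]
which tends to $0$ uniformly in $\rho$. By (\ref{expF}), $\int_{-\rho}^\rho|e^F-1|du\le C\rho\epsilon_n$. The claim follows.
\end{proof}

\subsection{Hilbert-Schmidt estimates}

Let $\Delta=[-1/4,1/4]$ and $\Sigma'=\Sigma\setminus\Delta$. We continue $K$ analytically, in each variable, from $\Delta$ to the disc $|u|\le3/4$.

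\begin{lemma}\label{lemK}
For $u,v$ in $\Sigma$ or in this disc,
\begin{equation}\label{Kbound}
|K(u,v)|^2\le C\left(\br{u-v}^{-3/2}+w(u)w(v)\right).
\end{equation}
Fix an integer $\nu>s+\lambda$. On $\Sigma'$, and on all of $\Sigma$ if $|x|\ge1$,
\begin{equation}\label{mubound}
|\mu|\le CR^{-\nu}+r_n,\qquad\|r_n\|_*\to0,
\end{equation}
where $r_n\ge0$ does not depend on $t$.
\end{lemma}

\begin{proof}
Let $Q=\max(\br u/\br v,\br v/\br u)$. By Lemmas \ref{lemL} and \ref{lemV}(a), $W'$ is bounded in the strip, and
\begin{equation}\label{Wbound}
|e^{W(u)-W(v)}|\le CQ^{\lambda-\vartheta}\br{u-v}^\vartheta\le C\br{u-v}^\lambda.
\end{equation}
Hence $|K|^2\le CQ^{\lambda-\vartheta}\br{u-v}^{\vartheta-2}$; near the zeros of the denominator of (\ref{K}) we use the bound on $W'$. If $Q\le2$, this is at most $C\br{u-v}^{-3/2}$. If $\br u>2\br v$, then $\br{u-v}\asymp\br u$, and the bound is $C\br u^{\lambda-2}\br v^{\vartheta-\lambda}$. Since $\vartheta-\lambda\le-1\le\lambda-2$, and by symmetry, (\ref{Kbound}) follows.

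On $\Sigma_0$ we have $\mu=(e^{L^\sharp}-1)+e^{L^\sharp}(e^{V^\sharp}-1)$. There (\ref{mubound}) follows from Lemma \ref{lemL}, Lemma \ref{lemV}(c) and (\ref{star}).

On $\Sigma_\pm$, with $\Psi=e^{\mp W}$,
\begin{equation}\label{mupm}
\mu(u)=\int\kappa(v)\frac{\Psi(u-v)}{\Psi(u)}dv-1.
\end{equation}
Expand $\Psi(u-v)$ in $v$ to order $\nu-1$, with the remainder in integral form. The moments of $\kappa$ vanish, so (\ref{Wbound}) gives, for any $q$,
\[
|\mu(u)|\le C_q\int(1+|v|)^{-q}\,|\Psi^{(\nu)}/\Psi|(u-v)\,dv.
\]
For large $q$ this convolution is bounded in $\|\cdot\|_*$ and preserves the bound $O(R^{-\nu})$. By the Leibniz rule and Lemma \ref{lemL},
\[
|\Psi^{(\nu)}/\Psi|\le CR^{-\nu}+C\sum_{j=1}^\nu\br u^{j-\nu}|F_j|.
\]
The terms with $j>s$ tend to $0$ in $\|\cdot\|_*$ by Lemma \ref{lemV}(b) and (\ref{star}). So do those with $j\le s$, because $\|F_j\|\to0$ and $\br u^{j-\nu}w\le\br u^{-2}$.
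\end{proof}

We conjugate $K\mu$ to $|\mu|^{1/2}K\mu|\mu|^{-1/2}$. Its Hilbert-Schmidt norm is controlled by the following consequence of (\ref{Kbound}) and Young's inequality:
\begin{equation}\label{HS}
\iint|K(u,v)|^2|F(u)||\wt F(v)|\,du\,dv\le C\|F\|_*\|\wt F\|_*.
\end{equation}
Recall \cite[Chapter 9]{Si} that $\det(I+A)=e^{\tr A}\det_2(I+A)$ for trace class $A$, and that $\det_2(I+A)$ is Lipschitz on bounded sets of Hilbert-Schmidt operators.

For the trace, write $\mu=(e^{L^\sharp}-1)+(e^{L^\sharp}-1)(e^{V^\sharp}-1)+(e^{V^\sharp}-1)$. Since $\|W'\|=O(1)$, Lemma \ref{lemV}(c) gives
\begin{equation}\label{trace}
\int_{\Sigma'}K(u,u)\mu\,du=\frac1{2\pi}\int_{\Sigma_0\setminus\Delta}(1+iW')(e^{L^\sharp}-1)du+o(1).
\end{equation}
If $|x|\ge1$, the same holds with $\Delta$ included on both sides.

\subsection{Proof of Proposition \ref{cauchy}}

We begin with the prefactor:
\[
\ln\frac{E(f_t)}{E(g)}=\sum_{k\ge1}\left(1-\chi^2(k/n)\right)\left\{kV_kV_{-k}-(bV_k+aV_{-k})e^{-kt}+ab\frac{e^{-2kt}}k\right\}.
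\]
The first term in braces contributes $o(1)$. So does the second, by Abel summation: the sequence $(1-\chi^2(k/n))e^{-kt}$ vanishes for $k\le n/2$ and has variation bounded uniformly for $t\in S$. The third gives a Riemann sum of a function of uniformly bounded variation. Thus, uniformly in $S$,
\begin{equation}\label{pref}
\tau_n(x;V)=e^{-ab\mathcal E(x)+o(1)}\det(I+K\mu),\qquad
\mathcal E(x)=\int_0^\infty(1-\chi^2(\xi))e^{-x\xi}\frac{d\xi}\xi.
\end{equation}
Here $\mathcal E(x)=-\ln\hat x+O(1)$, and $\mathcal E(x)\to0$ as $x\to\infty$.

If $n\to\infty$ and $x\to\infty$, then $\|\mu\|_*\to0$ by (\ref{mubound}), and the trace tends to $0$ by (\ref{trace}). This proves (b). It therefore suffices to prove (a) along sequences on which $x\to x_*\in S\cup\{0\}$. Constants may now depend on $x_*$.

\medskip\noindent\emph{Reduction to moments on $\Delta$.}
The integral of $|\mu|$ over $\Delta$ need not remain bounded. For arguments in $\Delta$, expand
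\[
K(u,v)=\sum_i(2u)^iK_i(v)\quad(v\in\Sigma'),\qquad K(u,v)=\sum_{i,j}K_{ij}(2u)^i(2v)^j.
\]
By (\ref{Kbound}) and Cauchy's estimates,
\begin{equation}\label{Cauchy}
|K_i(v)|\le C(2/3)^iw(v)^{1/2},\qquad|K_{ij}|\le C(2/3)^{i+j}.
\end{equation}
Define the blocks of an operator on $L^2(\Sigma')\oplus\ell^2$, and a moment matrix, by
\begin{align*}
&\mathsf K_{11}=|\mu|^{1/2}K\mu|\mu|^{-1/2},\qquad\mathsf K_{12}=(|\mu|^{1/2}K_j)_j,\qquad\mathsf K_{21}=(K_i\,\mu|\mu|^{-1/2})_i,\\
&\mathsf K_{22}=(K_{ij}),\qquad\mathsf N=\Big(\int_\Delta(2u)^{i+j}\mu\,du\Big)_{i,j\ge0}.
\end{align*}
Let $\mathsf D=\operatorname{diag}(d_j)$, where $d_j^2=\hat x^{2\Re\al+2j+1}$ for $j<p$, $d_p^2=\ln(e/\hat x)$ if $\Re\al+p=-1/2$, and $d_j=1$ otherwise. Then $d_j\ge1$ and
\begin{equation}\label{detD}
\hat x^{\Re(ab)}\det\mathsf D^2=M(x).
\end{equation}
The identity $\det(I+AB)=\det(I+BA)$, followed by a Schur complement in the last block, gives
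\begin{equation}\label{big}
\begin{aligned}
\det(I+K\mu)&=\det\begin{pmatrix}I+\mathsf K_{11}&\mathsf K_{12}\mathsf N\\ \mathsf K_{21}&I+\mathsf K_{22}\mathsf N\end{pmatrix}\\
&=\det\mathsf D^2\cdot\det\begin{pmatrix}I+\mathsf K_{11}&0&\mathsf K_{12}\\ \mathsf K_{21}&\mathsf D^{-1}&\mathsf K_{22}\\0&-\mathsf D^{-1}\mathsf N\mathsf D^{-1}&\mathsf D^{-1}\end{pmatrix}.
\end{aligned}
\end{equation}
The operator $\mathsf D^{-1}-I$ has rank at most $p+1$ and norm at most $1$, and it depends only on $x$.

\medskip\noindent\emph{The blocks $\mathsf K_{ij}$.}
Extend all kernels by zero to the three full lines. By Lemmas \ref{lemL} and \ref{lemV}(a), $W(u)-W(v)$ converges locally uniformly to a limit which depends only on $x_*$. The same is then true of $K$. By (\ref{Wbound}) and (\ref{mupm}), it is true of $\mu$ on $\Sigma_\pm$. On $\Sigma_0\setminus\Delta$, Lemmas \ref{lemL} and \ref{lemV}(c) show that $\mu$ converges in $L^1$ on bounded sets, again to a limit depending only on $x_*$. Moreover, (\ref{mubound}) gives
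\[
\lim_{T\to\infty}\limsup_n\|\mu\,1_{|\Re u|>T}\|_*=0.
\]
By (\ref{HS}) and (\ref{Cauchy}), all four blocks therefore converge in the Hilbert-Schmidt norm. By (\ref{trace}) and dominated convergence, $\tr\mathsf K_{11}$ converges. None of the limits depends on $V$ or on the sequence of values of $n$.

\medskip\noindent\emph{The block $\mathsf D^{-1}\mathsf N\mathsf D^{-1}$.}
By Lemma \ref{lemL}, on $\Delta$ we have
\[
1+\mu=\varphi_x\,q_n\,e^{V^\sharp},\qquad\varphi_x(u)=(x/2-iu)^a(x/2+iu)^b,
\]
where $q_n$ converges, uniformly for $|u|\le1/4$, to an analytic function $q_*$ depending only on $x_*$. Put $\mu^\circ=\varphi_xq_*-1$. Since $|\varphi_x|\asymp(|u|+\hat x)^{2\Re\al}$, we claim that
\begin{equation}\label{mom}
\int_\Delta|2u|^{2j}|\mu^\circ|du\le C4^{-j}d_j^2,\qquad\int_\Delta|2u|^{2j}|\mu-\mu^\circ|du\le o(1)4^{-j}d_j^2,
\end{equation}
uniformly in $j$. As $|2u|\le1/2$, it suffices to consider $j\le p+1$. The weight $(|u|+\hat x)^{2\Re\al+2j}$ has integral $\asymp d_j^2$ over $[-1,1]$, which gives the first bound. It is comparable to a constant on $|u|\le\hat x$ and on each set $2^i\hat x\le|u|\le2^{i+1}\hat x$. So the second bound follows from the last claim of Lemma \ref{lemV}(c).

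By (\ref{mom}) and the Cauchy-Schwarz inequality, $\mathsf D^{-1}\mathsf N\mathsf D^{-1}$ is bounded in the Hilbert-Schmidt norm. In that norm it differs by $o(1)$ from a matrix which depends only on $x$ and $x_*$.

Consequently the last determinant in (\ref{big}) is bounded, and its values for $(n,V)$ and $(n',0)$ differ by $o(1)$. With (\ref{pref}) and (\ref{detD}), this proves (a).

In case (c), $\mu$ continues analytically to the lower half of the disc $|u|\le1/4$. Deform $\Delta$ in the definition of $\mathsf N$ to the lower semicircle. There $\varphi_x$ and $q_n$ converge uniformly and $V^\sharp\to0$ uniformly. So $\mathsf N$ itself converges in the Hilbert-Schmidt norm, and we may take $\mathsf D=I$. \qed

\section{The transition function and the fifth Painlev\'e equation}\label{s4}

\subsection{Identification of the limit}\label{s41}

Fix $x>0$, and let $V$ be a Laurent polynomial with $V_0=0$. We now apply (\ref{BO}) to $f_t$ itself, so that
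\[
\psi=(1-e^{-t}z)^{-a}(1-e^{-t}/z)^be^{V_--V_+}.
\]
Let $c=e^{V_-(1)-V_+(1)}$. In the Cauchy integral for $\psi_k$, push the contour out to $|z|=e$, leaving a loop around the cut. In the variable $\zeta$ with $z=e^{2t\zeta}$, take as the loop the part of $\mathcal L$ with $\Re\zeta\le1/(2t)$. On it
\[
\psi=c\,(2t)^{-2\bt}(\tfrac12-\zeta)^{-a}(\tfrac12+\zeta)^b(1+O(t|\zeta|)),
\]
and $|z^{-k}|\le e^{-tk/2}e^{-x(\Re\zeta-1/4)}$ for $k\ge n$. The outer arc contributes $O(e^{-k})$. The same argument applies to $\psi^{-1}(1/z)$. Hence, uniformly for $k\ge n$,
\begin{equation}\label{coef}
\begin{aligned}
c^{-1}(2t)^{2\bt-1}\psi_k&=h_{a,b}(2tk)+O(te^{-tk/2}),\\
c\,(2t)^{-2\bt-1}(\psi^{-1})_{-k}&=h_{b,a}(2tk)+O(te^{-tk/2}).
\end{aligned}
\end{equation}
Identify $\ell^2$ isometrically with the step functions of step $1/n$ in $L^2(0,\infty)$. Then (\ref{coef}) gives
\begin{equation}\label{Hlim}
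c^{-1}(2t)^{2\bt}H_1\to H_{a,b},\qquad c\,(2t)^{-2\bt}H_2\to H_{b,a}
\end{equation}
in the Hilbert-Schmidt norm. Thus $\tau_n(x;V)\to\tau(x)$.

By Proposition \ref{cauchy}(a), $\tau_n(\cdot\,;0)$ converges locally uniformly in $\Re x>0$. The limit is analytic and equals $\tau$ on $(0,\infty)$, so it equals $\tau$ everywhere. Letting $n'\to\infty$ in Proposition \ref{cauchy}(a) proves (\ref{formula}). Part (b) shows that $\tau\to1$ at infinity.

For $\al>-1/2$ and $\bt\in i\mathbb R$, comparison with (\ref{CIK}) shows that $\sigma=x\tau'/\tau$ solves (\ref{PV}) for $x>0$. After multiplication by a power of $\tau$, both sides of (\ref{PV}) are entire in $(\al,\bt)$ and analytic in $x$. So the equation holds for all parameters. It can be rewritten as
\[
(x\sigma'')^2=(\sigma-x\sigma'+2\al\sigma')^2+4\sigma'^2(\sigma-x\sigma'-ab).
\]
At a zero $x_0$ of $\tau$ of order $k$ we have $\sigma\sim kx_0/(x-x_0)$. The coefficients of $(x-x_0)^{-6}$ give $4k^2x_0^4=4k^3x_0^4$, and so $k=1$.

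\subsection{Asymptotics as $x\to0$}\label{s42}

Because (\ref{formula}) is uniform, we can find the behavior of $\tau$ at $0$ by first letting $t\to0$ with $n$ fixed. Take $V=0$ and $n>p+1$, and write $r=e^{-t}$, $y=1-r^2$. In the bases $(1-rz)^i$ and $(1-r/z)^j$,
\[
r^{n(n-1)}D_n(\phi_t)=\det(\Phi_{ij})_{i,j=0}^{n-1},\qquad\Phi_{ij}={}_2F_1(-a-i,-b-j;1;r^2).
\]
Here $\Phi_{ij}$ is the mean of $(1-rz)^{a+i}(1-r/z)^{b+j}$ over the circle. Put
\[
A_{ij}=\frac{\Gamma(1+2\al+i+j)}{\Gamma(1+a+i)\Gamma(1+b+j)},\qquad
B_{ij}=\frac{\Gamma(-1-2\al-i-j)}{\Gamma(-a-i)\Gamma(-b-j)},\qquad e_k=2\al+2k+1.
\]
The Laguerre determinant $\det(\Gamma(c+i+j))_{i,j=0}^{k-1}=\prod_{j<k}j!\,\Gamma(c+j)$ yields
\begin{equation}\label{AB}
\begin{aligned}
\cA_k&:=\det(A_{ij})_{i,j=k}^{n-1}=\prod_{j=0}^{n-k-1}\frac{j!\,\Gamma(1+2\al+2k+j)}{\Gamma(1+a+k+j)\Gamma(1+b+k+j)},\\
\cB_k&:=\det(B_{ij})_{i,j=0}^{k-1}=\prod_{j=0}^{k-1}\frac{j!\,\Gamma(-2\al-k-j)}{\Gamma(-a-j)\Gamma(-b-j)}.
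\end{aligned}
\end{equation}

\begin{lemma}\label{small}
Let $t\to0$ in $S$ and $(\al,\bt)\to(\al_*,\bt_*)$, and let $p$ be the integer attached to $\al_*$. If $\Re\al_*+p>-1/2$, then
\[
D_n(\phi_t)=y^{p(p+2\al)}(\cA_p\cB_p+o(1)).
\]
If $\al_*+p=-1/2$ and $\al$ is real, then
\[
D_n(\phi_t)=y^{p(p+2\al)}\,\omega\left(\frac{\cos\pi\bt}\pi\cA_{p+1}\cB_p+o(1)\right),\qquad\omega=\int_{|t|}^1\theta^{e_p-1}d\theta.
\]
\end{lemma}

\begin{proof}
By Gauss's summation theorem, $\Phi_{ij}=A_{ij}+o(1)$ if $\Re(1+2\al_*+i+j)>0$. If this real part is negative, Euler's transformation gives $\Phi_{ij}=y^{1+2\al+i+j}(B_{ij}+o(1))$. In all cases
\begin{equation}\label{Phibound}
|\Phi_{ij}|\le C\int_0^1(\theta+|t|)^{2\Re\al+i+j}d\theta.
\end{equation}
For each $i<p$, divide row $i$ and column $i$ by $y^{e_i/2}$. In the first case, (\ref{Phibound}) shows that the entries with exactly one index below $p$ then tend to $0$. This proves the first formula.

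In the second case $e_p\to0$, so that $\omega/(1+|t|^{e_p})\to\infty$. For $|t|\le\pm\theta\le1$, the integrand of $\Phi_{pp}$ at $z=e^{i\theta}$ is
$|\theta|^{e_p-1}e^{\mp i\pi\bt}(1+O(|\theta|+|t/\theta|))$. Hence
\[
\Phi_{pp}=\pi^{-1}\omega\cos\pi\bt+O(1+|t|^{e_p}).
\]
Divide also row $p$ and column $p$ by $\omega^{1/2}$. By (\ref{Phibound}), the matrix tends to a block diagonal one, with index sets $i<p$, $i=p$ and $i>p$.
\end{proof}

As $n\to\infty$, the asymptotics of the Barnes function give
\[
n^{-(a+k)(b+k)}\cA_k\to\frac{G(1+a+k)G(1+b+k)}{G(1+2\al+2k)}.
\]
Also $\tau_n(x;0)=y^{ab}D_n(\phi_t)$, and $y\sim x/n$ as $x\to0$. Divide $\tau_n(x;0)$ by $x^{(a+p)(b+p)}$, and in the second case also by $\ln(1/|x|)$. By (\ref{formula}) the quotient converges uniformly near $0$, so the limits in $x$ and $n$ commute. This proves (\ref{tau0}). In the second case we have used
\[
\Gamma(1+a+p)\Gamma(1+b+p)=\pi/\cos\pi\bt,\qquad(a+p+1)(b+p+1)=(a+p)(b+p).
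\]
The proof of Theorem \ref{main} is complete.

We need one variant. Let $a$ be a positive integer and $b\notin\mathbb Z$. Then every $\Phi_{ij}$ is a polynomial in $r^2$, equal to $A_{ij}$ at $r=1$. The same argument, based on Proposition \ref{cauchy}(c), gives
\begin{equation}\label{inta}
x^{-ab}\tau(x)\to G(1+a)G(1+b)/G(1+2\al)\ne0,\qquad x\to0.
\end{equation}

\subsection{Zeros of the Toeplitz determinants}

\begin{lemma}\label{simple}
If $a,b\ne-1,-2,\dots$, then every zero $t>0$ of $D_n(\phi_t)$ is simple.
\end{lemma}

\begin{proof}
Let $\varpi(z)=z^{-n}(1-rz)^a(1-q/z)^b$, and let $\mathsf H$ be the symmetric matrix with entries $\frac1{2\pi i}\oint z^{i+j}\varpi\,dz$, $0\le i,j<n$. Its determinant depends only on $rq$, and it equals $\pm D_n(\phi_t)$ at $q=r$. Identify a nonzero vector in the kernel of $\mathsf H$ with a polynomial $P$ of degree less than $n$. We claim that
\begin{equation}\label{nonzero}
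\oint P^2\,\partial_q\varpi\,dz\ne0.
\end{equation}
A complex quadratic form in two or more variables has a nontrivial zero. So (\ref{nonzero}) implies that the kernel is one-dimensional. The adjugate of $\mathsf H$ is then a nonzero multiple of $PP^T$, and $\partial_q\det\mathsf H\ne0$, as required.

To prove the claim, let
\[
Q(z)=\frac1{2\pi i}\oint\frac{P(\zeta)\varpi(\zeta)}{\zeta-z}d\zeta,\qquad
\mathcal W=PQ'-P'Q-PQ\left(\frac a{z-1/r}+\frac b{z-q}-\frac{n+b}z\right).
\]
The bracket is $\varpi'/\varpi$, and $Q$ jumps by $P\varpi$ across the circle. Hence $\mathcal W$ has no jump. Since $P\in\ker\mathsf H$, we have $Q=O(z^{-n-1})$ and $\mathcal W=O(z^{-3})$ at infinity. So $\mathcal W$ is a constant multiple of $1/(z(z-q)(z-1/r))$. By orthogonality again, its residue at $q$ is
\[
-bP(q)Q(q)=-\frac b{2\pi i}\oint\frac{P^2\varpi}{z-q}dz=\frac1{2\pi i}\oint P^2\,\partial_q\varpi\,dz.
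\]
Suppose that this vanishes. Then $\mathcal W\equiv0$. On either side of the circle, $Q/P$ is then zero or has logarithmic derivative $\varpi'/\varpi$. Inside, the second alternative gives $b=\operatorname{ord}_0P-n-\operatorname{ord}_0Q$. Outside, it gives $a=n+\deg Q-\deg P$, where $\deg Q\le-n-1$ is the order of growth at infinity. Both numbers are negative integers, which is excluded. So $Q=0$ on both sides and $P=0$, a contradiction.
\end{proof}

For real $a,b$, let $N_n(a,b)$ be the number of zeros of $D_n(\phi_t)$ with $t>0$. Below, $n$ is fixed and large in terms of a bound on $|a|+|b|$. Consider the open set
\[
\mathcal R=\{(a,b)\in\mathbb R^2:a,b\notin\mathbb Z\}\cup\{(a,b)\in\mathbb R^2:a+b>-1,\ a,b\ne-1,-2,\dots\}.
\]
On $\mathcal R$ the leading coefficients in Lemma \ref{small} are nonzero. So there are no zeros near $t=0$, locally uniformly in $(a,b)$. There are none near $t=\infty$, where $D_n\to1$. The determinant is real and its zeros are simple. Hence \emph{$N_n$ is locally constant on $\mathcal R$}.

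The quadrant $a,b>-1$ lies in $\mathcal R$ and contains $(0,0)$, so $N_n=0$ there.

\begin{proposition}\label{count}
Under the assumptions of Theorem \ref{poles}(ii), $N_n(a,b)$ is given by the formula stated there for all large $n$.
\end{proposition}

\begin{proof}
If $2\al\notin\mathbb Z$, Gauss's connection formula \cite[(15.8.4)]{DLMF} gives
\[
\Phi_{ij}=A_{ij}(1+O(y))+y^{1+2\al+i+j}B_{ij}(1+O(y)),
\]
where the $O(y)$ terms are analytic in $y,a,b$. Expand the determinant of this sum in products of a $k\times k$ minor of the second matrix and the complementary minor of the first. For each $k$, the lowest power of $y$ comes only from the minor with rows and columns $0,\dots,k-1$. In the two situations below, this gives
\begin{equation}\label{Newton}
r^{n(n-1)}D_n(\phi_t)=\sum_{k=0}^nT_k\,(1+O(y)),\qquad T_k=\cA_k\cB_k\,y^{k(k+2\al)}.
\end{equation}
By (\ref{AB}),
\[
\frac{T_{k+1}}{T_k}=y^{e_k}\,\frac{k!\,\Gamma(1+2\al+n+k)}{(n-k-1)!\,\Gamma(-2\al-k)}\,
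\frac{\Gamma(-e_k)\Gamma(1-e_k)}{\Gamma(e_k)\Gamma(1+e_k)}\,
\frac{\Gamma(1+a+k)\Gamma(1+b+k)}{\Gamma(-a-k)\Gamma(-b-k)}.
\]
The middle fraction is negative. By the reflection formula, for $y>0$,
\begin{equation}\label{sign}
\operatorname{sign}(T_{k+1}/T_k)=-\operatorname{sign}\{\sin\pi a\,\sin\pi b\;\Gamma(-2\al-k)\}.
\end{equation}
The sign of $\sin\pi a\sin\pi b$ is $(-1)^{m+\lceil a\rceil}$.

\medskip\noindent\emph{Non-integer $a$.}
If $\lceil a\rceil=-m$, then $(a,b)$ can be joined in $\mathcal R$ to a point with $a=b$. There $\phi_t>0$, so $N_n=0$, as claimed.

Otherwise $a>-m$. By local constancy we may take $b=-m+\eta$ with $\eta\nearrow0$. Then $2\al$ tends to the non-integer $a-m$; let $p$ be the integer attached to the limit. The columns $j<m$ of $(A_{ij})$ and the columns $j\ge m$ of $(B_{ij})$ are divisible by $\eta$. So every product of minors with a given $k$ is divisible by $\eta^{|m-k|}$. By (\ref{AB}), $\cA_k\cB_k$ vanishes to exactly this order. Hence (\ref{Newton}) is uniform in $\eta$, and
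\[
|T_{k+1}/T_k|\asymp|\eta|^{-1}y^{e_k}\quad(k<m),\qquad|T_{k+1}/T_k|\asymp|\eta|\,y^{e_k}\quad(k\ge m).
\]
We have $p\le m$, and $e_k>0$ exactly when $k\ge p$. So, uniformly for $0<y<1$, the ratio tends to infinity for $k<p$ and to $0$ for $k\ge m$. For $p\le k<m$ write
\[
T_{k+1}/T_k=\pm(y/y_k)^{e_k},\qquad y_k\asymp|\eta|^{1/e_k}.
\]
These scales are separated: $y_k/y_{k+1}\to0$.

At $\eta=0$ we have $H_2=0$ in (\ref{BO}), so $D_n(\phi_t)=y^{-ab}$ has no zeros. Hence all zeros tend to $y=0$ as $\eta\to0$. Unless $y$ is comparable to some $y_k$, a single term dominates (\ref{Newton}), and there is no zero. For $y=y_k\xi$, the sum divided by $T_k$ equals $1\pm\xi^{e_k}+o(1)$, uniformly on complex neighborhoods of compact subsets of $\xi>0$. So the scale $y_k$ carries exactly one zero if the sign is negative, and none otherwise.

Put $l=m-k$. The range $p\le k<m$ becomes $1\le l\le m$ and $2l<m+a+1$, that is, $1\le l\le l_0$. The sign of $\Gamma(-2\al-k)=\Gamma(l-a-\eta)$ is $(-1)^{\lceil a\rceil-\min(l,\lceil a\rceil)}$. So (\ref{sign}) is negative exactly when $m+\min(l,\lceil a\rceil)$ is even.

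\medskip\noindent\emph{Integer $a=a_0\ge1$.}
If $a_0\ge m$, then $(a_0,b)\in\mathcal R$, and we decrease $a$ slightly. This does not change the formula.

Let $a_0<m$, and take $a=a_0+\eta$ with $b$ fixed. Choose the sign of $\eta$ so that $m+\lceil a\rceil$ is odd. All $B_{ij}$ are now divisible by $\eta$, and $\cA_k\cB_k$ vanishes to order exactly $k$. So (\ref{Newton}) is again uniform. For $k<p$ we have $-2\al-k>0$, so $T_0,\dots,T_p$ have the same sign by (\ref{sign}). The later terms are $O(\eta T_p)$. Hence there is a fixed interval $0<y<y_*$ without zeros, for all small $\eta$ of the chosen sign and for $\eta=0$.

By Lemma \ref{simple}, $N_n(a_0,b)=N_n(a_0+\eta,b)$. By the case already treated, this is the number of $l$ with $1\le l<\lceil a_0+\eta\rceil$ and $m+l$ even. Since $m+\lceil a_0+\eta\rceil$ is odd, it equals the number of $l$ with $1\le l\le a_0$ and $m+l$ even.
\end{proof}

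\subsection{Proof of Theorem \ref{poles}}

If $\bt\in i\mathbb R$ and $t>0$, then $\phi_t>0$. So $\tau=\lim\tau_n\ge0$ on $(0,\infty)$. The zeros of $\tau$ are simple, so there are none.

Let $a,b$ be real. If $(a,b)\in\mathcal R$, we use (\ref{formula}) and (\ref{tau0}). Otherwise, by symmetry, $a$ is a positive integer and $b\notin\mathbb Z$, and we use Proposition \ref{cauchy}(c) and (\ref{inta}). In both cases the positive zeros of $\tau$, and those of $\tau_n(\cdot\,;0)$ for large $n$, lie in a fixed compact subinterval of $(0,\infty)$. On such intervals the real functions $\tau_n$ converge to $\tau$ together with their derivatives, and the zeros of $\tau$ are simple. Therefore $N=N_n(a,b)$ for large $n$. This proves (i) and (ii).

If $\al>-1/2$ in (ii), then $\lceil a\rceil\ge m$ and $l_0=m$. So $N=\lceil m/2\rceil=\lfloor(1-b)/2\rfloor$, where $b=\al-|\bt|$. Together with (i), this gives (iii).

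For (iv), let $\Re t>0$. The function $\Im\ln\phi_t$ is a Poisson average of $\Im\ln\phi_{i\Im t}$. The latter is piecewise linear in $\theta$, with slope $(a-b)/2$ and jumps $-\pi a$ and $\pi b$. Its oscillation is at most half of its total variation, hence at most $\frac\pi2(|a|+|b|+|a-b|)\le\pi$. So the values of $\phi_t$ lie in an open half-plane bounded by a line through $0$, and $D_n(\phi_t)\ne0$. Since $\tau\not\equiv0$, Hurwitz's theorem shows that $\tau$ has no zeros with $\Re x>0$. \qed

\section{Optimality of the smoothness condition}\label{s5}

We prove Theorem \ref{sharp}. Let $\mathcal X$ be the Banach space of $V\in H^s$ with $V_0=0$ and $\sum|V_k|<\infty$, equipped with the sum of the two norms. Fix a large $x>0$, and suppose that $\tau_n(x;V)$ is bounded in $n$ for every $V\in\mathcal X$. These functions of $V$ are holomorphic. By Baire's theorem they are uniformly bounded on a ball, whose center we may take to be a Laurent polynomial $V$. By Cauchy's estimate, their differentials at $V$ are bounded in $\mathcal X^*$.

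We compute the derivative in the direction $z^{-n-j}$, with $j\in\mathbb Z$ fixed, using the notation of Section \ref{s41}. By (\ref{Watson}), the norms of $H_{a,b}$ and $H_{b,a}$ are $O(x^Ce^{-x/2})$. So $\tau(x)\ne0$, and $(I-H_1H_2)^{-1}$ is bounded as $n\to\infty$. The variation of $\psi^{\pm1}$ is $\pm z^{-n-j}\psi^{\pm1}$. By (\ref{coef}), the variation of $H_1$ contributes $O(1)$ to that of $\ln\tau_n$. The variation of $H_2$ gives the sum in
\begin{equation}\label{deriv}
\frac{\partial\ln\tau_n}{\partial V_{-n-j}}=O(1)+\sum_{i,l\ge0}\mathsf R_{il}\,(\psi^{-1})_{j-1-i-l},\qquad
\mathsf R=H_1+H_1H_2(I-H_1H_2)^{-1}H_1.
\end{equation}

By (\ref{coef}) and (\ref{Hlim}), the numbers $nc^{-1}(2t)^{2\bt}\mathsf R_{il}$ are uniformly bounded. For fixed $i,l$ they tend to
\[
\mathsf h(0)+\int_0^\infty\mathsf h\cdot H_{b,a}(I-H_{a,b}H_{b,a})^{-1}\mathsf h\,du,\qquad\mathsf h(u)=x\,h_{a,b}(x(1+u)).
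\]
This limit is $x^ae^{-x/2}(1/\Gamma(a)+O(1/x))$, which is nonzero for large $x$.

Next, $|\partial_\theta^q\psi^{-1}|\le C_q(|\theta|+t)^{2\Re\bt-q}$ for $|\theta|\le\pi$. Integration by parts, after a smooth cutoff at $|\theta|\asymp1/k$ if $t<1/k$, gives $|(\psi^{-1})_{-k}|\le Ck^{-1-2\Re\bt}$ uniformly in $t$. As $t\to0$, the function $\psi^{-1}$ converges boundedly to
\[
\Psi(z)=(1-z)^a(1-1/z)^{-b}e^{V_+-V_-}.
\]
Since $2\Re\bt>1$, dominated convergence applies in (\ref{deriv}). With a constant $c'\ne0$ independent of $j$, we obtain
\[
\frac{\partial\tau_n}{\partial V_{-n-j}}=n^{2\bt-1}(c'\gamma_j+o(1)),\qquad\gamma_j=\sum_{k\ge1}k\Psi_{j-k}.
\]
Note that $\gamma_{j+1}-2\gamma_j+\gamma_{j-1}=\Psi_j$.

Apply the differential to $\sum_{|j|\le j_0}\overline{\gamma_j}\,z^{-n-j}$. With $\varsigma^2=\sum_{|j|\le j_0}|\gamma_j|^2$, this gives
\[
n^{2\Re\bt-1}\left(|c'|\varsigma^2+o(1)\right)\le Cn^s(\varsigma+o(1)),
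\]
where $C$ does not depend on $j_0$. If $s<2\Re\bt-1$, then all $\gamma_j$ vanish and $\Psi=0$, which is false. The remaining case is $s=1/2$, $\Re\bt=3/4$. There we obtain $(\gamma_j)\in\ell^2$, and hence $\Psi/|1-z|^2\in L^2$. This is also false, since $|\Psi|\asymp|1-z|^{3/2}$. The proof of Theorem \ref{sharp} is complete. \qed

\end{document}
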